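# A short proof of Chaudouard's formula for the simple unipotent terms of the trace formula for GL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudouard proved that the Richardson orbit of a Levi subgroup of $GL_n$ with distinct block sizes contributes an absolutely convergent global weighted orbital integral to Arthur's trace formula. We give a short self-contained proof, including the exponential error term. It rests on two elementary estimates. First, up to an exponentially small error, Arthur's truncation only sees the subspaces stable under the centralizer. This is proved by counting lattice points along one matrix entry. Second, the degrees of these subspaces have an exponential moment. This is proved by Gram–Schmidt orthogonalization.

## 1. Introduction

### 1.1. Notation

Let $F$ be a number field with adèles $\mathbb A$. Let $G=GL_n$ with $n\ge2$, acting on $V=F^n$, with Lie algebra $\mathfrak g$. Let $B$ be the upper triangular subgroup and $K\subset G(\mathbb A)$ the standard maximal compact subgroup. Put $[G]=G(F)\backslash G(\mathbb A)^1$. The symbols $H_P,T_P,\hat\tau_P,\mathcal P(M)$ have Arthur's usual meaning. We fix a Schwartz–Bruhat function $f$ on $\mathfrak g(\mathbb A)$. Implied constants may depend on $F,n,f$, but never on $T$.

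On $\mathfrak a_0=\{H\in\mathbb R^n:\sum H_i=0\}$ put $\alpha_k(H)=H_k-H_{k+1}$ and $\varpi_k(H)=H_1+\dots+H_k$. For a truncation parameter $T\in\mathfrak a_0$ put
$$t_k=\varpi_k(T)\quad(0\le k\le n),\qquad d(T)=\min_k\alpha_k(T).$$

Fix a Siegel set $\mathfrak S$. Its elements are the products $x=b\,a_H\,\kappa$, where $b$ lies in a fixed compact subset of $B(\mathbb A)^1$, $\kappa\in K$, and $H$ lies in a fixed translate $\mathcal C$ of the positive chamber. Here $a_H=\mathrm{diag}(a_i)$, with $a_i=e^{H_i/[F:\mathbb Q]}$ at the infinite places and $a_i=1$ elsewhere. Reduction theory gives three facts:

- $G(\mathbb A)^1=G(F)\,\mathfrak S$;
- $a_H^{-1}x$ stays in a compact set;
- Haar measure is $\delta(H)^{-1}\,db\,dH\,d\kappa$, where $\delta(H)=\prod_{i<j}e^{H_i-H_j}$.

Arthur's function $F^T=F^G(\cdot,T)$ is the characteristic function of the image in $[G]$ of $\{x\in\mathfrak S:\varpi_k(H)\le t_k\text{ for all }k\}$ [A2, §6].

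### 1.2. The theorem

Let $n=n_1+\dots+n_r$ with
$$n_1>n_2>\dots>n_r\ge1.$$
Split the standard basis into consecutive blocks $(e_{i,c})_{1\le c\le n_i}$, spanning subspaces $E_1,\dots,E_r$. Put $M=\prod GL(E_i)$. Define $X$ by $Xe_{1,c}=0$ and $Xe_{i,c}=e_{i-1,c}$ for $i>1$. Let $\mathfrak o$ be its orbit and $G_X$ its centralizer. These are the *simple* nilpotent orbits.

For $P\in\mathcal P(M)$, let $w_P$ be a permutation matrix with $w_PXw_P^{-1}\in\mathfrak n_P$. We check in §3 that $w_P$ exists and that the points $T_P-H_P(w_Pg)$ form a well-defined orthogonal family.

To such a family, a Levi subgroup $L\supset M$ and a parabolic subgroup $Q\supset L$, Arthur attaches a weight, here written $v_L^Q(g,T)$. It is a polynomial function of the family, and is unchanged if all the points are translated by one vector [A3, §6]. The definition of $v_M^G$ is recalled in (5) below. Put
$$\mathcal X=G_X(\mathbb A)\backslash G(\mathbb A),\qquad J_L^{Q,T}(f)=\int_{\mathcal X}f(g^{-1}Xg)\,v_L^Q(g,T)\,dg .$$
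We represent points of $\mathcal X$ by elements of $G(\mathbb A)^1$. Let $\mathrm{vol}_X$ be the finite volume of $G_X(F)\backslash G_X(\mathbb A)^1$. Measures are compatible as in [C1]; see §3.

Say that a parabolic subgroup $Q$ *induces* $Y\in\mathfrak o$ if $Y\in\mathfrak q$ and $Y+\mathfrak n_Q\subset\bar{\mathfrak o}$. Since $\mathfrak o$ is open in its Zariski closure $\bar{\mathfrak o}$, this says that $\mathfrak o$ meets $\mathrm{Ad}(Q)Y+\mathfrak n_Q$ densely. That is the Lusztig–Spaltenstein condition $I_Q^G(Y)=\mathfrak o$ of [C1]. The kernel and Chaudouard's modified kernel are
$$\Theta(x)=\sum_{Y\in\mathfrak o(F)}f(x^{-1}Yx),$$
$$\Theta^T(x)=\sum_{P\supset B}(-1)^{\dim\mathfrak a_P^G}\sum_{\gamma\in P(F)\backslash G(F)}\hat\tau_P(H_P(\gamma x)-T_P)\sum_{\substack{Y\in\mathfrak o(F)\\ P\text{ induces }Y}}f(x^{-1}\gamma^{-1}Y\gamma x).$$

**Theorem** (Chaudouard).

*(a) Each integral $J_L^{Q,T}(f)$ converges absolutely and is a polynomial in $T$.*

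*(b) For every $T$, the function $\Theta^T$ is integrable on $[G]$, and*
$$\int_{[G]}\Theta^T(x)\,dx=\mathrm{vol}_X\cdot J_M^{G,T}(f).$$

*(c) There is $\varepsilon>0$, depending only on $n$, such that for all $T$ with $d(T)\ge0$,*
$$\int_{[G]}\bigl|\Theta^T(x)-F^T(x)\Theta(x)\bigr|\,dx\ll(1+\|T\|)^{n-1}e^{-\varepsilon d(T)}.$$

These statements contain the results of [C1, §§10.5, 11.4]. There (c) is stated on cones $d(T)\ge\varepsilon'\|T\|$, with an error exponentially small in $\|T\|$.

Following Arthur [A4], the contribution $J_{\mathfrak o}(f)$ of $\mathfrak o$ to the trace formula is the constant term of the polynomial asymptotic to $\int_{[G]}F^T\Theta$. The theorem therefore gives
$$J_{\mathfrak o}(f)=\mathrm{vol}_X\int_{G_X(\mathbb A)\backslash G(\mathbb A)}f(g^{-1}Xg)\,v_M^G(g,0)\,dg .$$

The version for the unipotent element $1+X$ [C1, §§1.3–1.4] is a special case. Write $\varphi\in C_c^\infty(G(\mathbb A))$ as $\varphi_S\otimes\mathbf 1_{K^S}$, and take $f=\varphi_S(1+\cdot)\otimes\mathbf 1_{\mathfrak g(\mathcal O^S)}$. Then $f(Y)=\varphi(1+Y)$ for every nilpotent $Y$.

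### 1.3. Previous work and what is new

The only proof for general $n$ that I know of is the original one [C1]. Later, Chaudouard [C2] and Finis–Lapid [FL] showed for all reductive groups that truncated orbital integrals are asymptotic to integrals of another modified kernel, proposed in [CL] and [Hof]. These proofs use Arthur's partition of $[G]$, and they do not evaluate the resulting integral for simple orbits. The paper [C3] gives a limit formula for all nilpotent orbits of $GL_n$, for a restricted class of test functions. Lu [Lu] extends the local theory of [C1], and [WCZP] treats $GL_4$.

What is new here is the proof. We place a third truncation between $F^T\Theta$ and $\Theta^T$. It is a characteristic function which tests only the subspaces stable under the centralizer. The argument compares with [C1] as follows.

| Task | In [C1] | Here |
|---|---|---|
| Asymptotics | Arthur's partition applied twice, sums over triples of parabolic subgroups, and a counting lemma whose proof is referred to [CL] (§§11.6–11.7) | One Siegel set and one matrix entry (Proposition 3) |
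| Convergence and tail bounds | An orbit computation over $\mathbb Z$, an analysis of adjacent parabolic subgroups, and exact zeta-factor evaluations of two integral formulas (§§4, 5.7, 7, 8.4, 10, 11.8) | One moment bound (Proposition 6) |
| Structure of the weight | Lusztig–Spaltenstein theory and an inductive classification of Richardson flags (§§2, 3, 5.1–5.6) | Read off from the Jordan basis (Lemmas 4 and 5) |

No result of [C1], [C2], [C3], [CL] or [FL] is used. Besides the definitions above, we need only reduction theory, the Iwasawa decomposition, uniqueness of invariant measures and standard linear algebra. The local comparison with Arthur's weights in [C1], and its application to the coefficients $a^L(S,\mathfrak o)$, are separate results which we do not revisit.

Several ideas are borrowed. The unfolding in §5, and the separation of positive from non-positive families, follow [C1]. The idea that non-induced elements lie on a proper subvariety, and so are rare, comes from [CL] and [C1]. Lemma 4(i) is a case of [FHL]. Formula (7) is the adelic form of Howe's formula for Richardson orbits [How]. Polytopes cut out by stable subspaces play a similar role in homogeneous dynamics [SZ].

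## 2. Truncating along hyperinvariant subspaces

In this section $\mathfrak o$ may be any adjoint orbit defined over $F$.

Let $\|\cdot\|_v$ on $F_v^m$ be the maximum norm if $v$ is finite, the Euclidean norm if $v$ is real, and its square if $v$ is complex. Put $\|\cdot\|=\prod_v\|\cdot\|_v$. We apply these norms to matrices and exterior powers through the standard bases. For a subspace $W\subset V$ with basis $w_1,\dots,w_k$, and $g\in G(\mathbb A)$, put
$$\deg_gW=-\log\|g^{-1}w_1\wedge\dots\wedge g^{-1}w_k\|.$$
This is independent of the basis and right $K$-invariant in $g$. Let $V_k$ be the span of the first $k$ standard basis vectors. For $\gamma\in G(F)$ and $g\in G(\mathbb A)^1$,
$$\deg_{\gamma g}(\gamma W)=\deg_gW,\qquad \deg_gV_k=\varpi_k(H_B(g)).\tag{1}$$

A subspace is *hyperinvariant* for $Y$ if it is stable under every matrix commuting with $Y$. Define
$$\chi^T(Y,x)=\begin{cases}1&\text{if }\deg_xW\le t_{\dim W}\text{ for all }W\subset V\text{ hyperinvariant for }Y,\\0&\text{otherwise.}\end{cases}$$
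By (1), $\chi^T(\gamma^{-1}Y\gamma,x)=\chi^T(Y,\gamma x)$ for $\gamma\in G(F)$.

**Lemma 1.** *Let $Y\in\mathfrak o$. If the line through $Y$ with direction $U$ lies in $\bar{\mathfrak o}$, then $\mathrm{tr}(UA)=0$ for every $A$ commuting with $Y$.*

*Proof.* Since $\mathfrak o$ is open in $\bar{\mathfrak o}$, the vector $U$ is tangent to $\mathfrak o$ at $Y$. So $U=[Z,Y]$ for some $Z$, and $\mathrm{tr}(UA)=\mathrm{tr}(Z[Y,A])=0$. ∎

**Lemma 2.** *Uniformly for $x=b\,a_H\kappa\in\mathfrak S$,*
$$\sum_{Y\in\mathfrak o(F)}|f(x^{-1}Yx)|\ll\delta(H).$$
*The sum over those $Y$ for which $V_k$ is not hyperinvariant is $\ll\delta(H)e^{-\alpha_k(H)}$.*

*Proof.* Since $a_H^{-1}x$ stays in a compact set,
$$|f(x^{-1}Yx)|\ll\prod_{i,j}\phi(a_i^{-1}a_jY_{ij}).$$
Here $\phi\le1$ is the product of the characteristic function of a compact open subgroup of the finite adèles with the function $(1+|\xi_\infty|)^{-[F:\mathbb Q]-1}$ on the Euclidean space $F\otimes\mathbb R$. Counting lattice points in that space gives
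$$S_{ij}:=\sum_{\xi\in F}\phi(a_i^{-1}a_j\xi)\ll\max(1,e^{H_i-H_j}).$$
On $\mathcal C$ this is $\ll e^{H_i-H_j}$ for $i<j$, and $\ll1$ for $i\ge j$. Taking the product over $i,j$ gives the first bound.

Suppose $V_k$ is not hyperinvariant for $Y$. Then some $A$ commuting with $Y$ has $A_{ji}\ne0$ with $i\le k<j$. By Lemma 1, the line obtained from $Y$ by varying the entry $Y_{ij}$ does not lie in $\bar{\mathfrak o}$. Such a line meets $\bar{\mathfrak o}$ in $O(1)$ points.

So, in the sum over all $Y$ with a given such pair $(i,j)$, we may replace the factor $S_{ij}$ by $O(1)$. This improves the bound by the factor $e^{H_j-H_i}\ll e^{-\alpha_k(H)}$. ∎

**Proposition 3.** *For $d(T)\ge0$,*
$$\int_{[G]}\ \sum_{Y\in\mathfrak o(F)}\bigl|\chi^T(Y,x)-F^T(x)\bigr|\,|f(x^{-1}Yx)|\,dx\ll(1+\|T\|)^{n-1}e^{-d(T)}.$$

*Proof.* For $H\in\mathcal C$ put $h_k=\varpi_k(H)$ and $s_k=h_k-t_k$, so that $s_0=s_n=0$. Put $m=m(H)=\max_ks_k\ge0$. We claim that each point of $[G]$ has a representative $x\in\mathfrak S$ at which the integrand is
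$$\ll\delta(H)\,e^{-d(T)-2m/n^2}.\tag{2}$$

*Case $F^T(x)=1$.* Choose the representative with $m=0$. Then $\deg_xV_k\le t_k$ for all $k$. Any other subspace $W$ of dimension $k$ has a nonzero Plücker coordinate with index set $J\ne\{1,\dots,k\}$. By the product formula,
$$\deg_xW\le\sum_{j\in J}H_j+O(1).$$
On $\mathcal C$ the right side is at most $h_k+O(1)$, and also at most $h_{k-1}+H_{k+1}+O(1)$. Adding the two bounds gives
$$2\deg_xW\le h_{k-1}+h_{k+1}+O(1)\le 2t_k-\alpha_k(T)+O(1).$$
So if $d(T)$ exceeds a fixed constant, then $\chi^T(Y,x)=1$ for all $Y$ and the integrand vanishes. Otherwise (2) is the first bound of Lemma 2.

*Case $F^T(x)=0$.* Any representative has $m>0$. Choose $k\in\{0,\dots,n\}$ maximizing $s_k+mk^2/n^2$. The maximum exceeds $m$, so $s_k>0$ and $0<k<n$. Comparing $k$ with $k\pm1$ gives
$$\alpha_k(H)-\alpha_k(T)=2s_k-s_{k-1}-s_{k+1}\ge2m/n^2.$$
Since $\deg_xV_k>t_k$, we have $\chi^T(Y,x)=0$ whenever $V_k$ is hyperinvariant for $Y$. So (2) follows from the second bound of Lemma 2.

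By (2), the integral is $\ll e^{-d(T)}\int_{\mathcal C}e^{-2m(H)/n^2}dH$. On $\mathcal C$ we have $\|H\|\ll1+\max(H_1,0)$ and $H_1\le t_1+m(H)$. So the region $m(H)\le R$ has volume $\ll(1+\|T\|+R)^{n-1}$, and the proposition follows. ∎

## 3. The hyperinvariant subspaces of X

We return to the simple element $X$. Its Jordan strings are the sequences $e_{1,c},e_{2,c},\dots$ with $c$ fixed. There are $d_j=n_j-n_{j+1}$ strings of length $j$, where $n_{r+1}=0$. So every length $1,\dots,r$ occurs.

Recall that $\dim G_X=\sum n_i^2$. Recall also that $G_X$ is the semidirect product of its unipotent radical with $\prod_jGL_{d_j}$, where $GL_{d_j}$ acts on the multiplicity space of the strings of length $j$.

Write $[j]=\{1,\dots,j\}$. For $I\subset[r]$ define
$$W_I=\text{the span of the first }|I\cap[j]|\text{ vectors of each string of length }j,\text{ for all }j.$$
Then $\dim W_I=n_I:=\sum_{i\in I}n_i$, and $XW_{I\cup\{i\}}\subset W_I\subset W_{I\cup\{i\}}$. For $z\in\mathbb R^r$ write $z(I)=\sum_{i\in I}z_i$.

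**Lemma 4.** *(i) The hyperinvariant subspaces for $X$ are exactly the $W_I$.*

*(ii) There is a surjective homomorphism $\rho:G_X(\mathbb A)\to\mathbb R^r$ with kernel $G_X(\mathbb A)^1$ such that*
$$\deg_{hg}W_I=\deg_gW_I+\rho(h)(I).$$

*Proof.* (i) A hyperinvariant subspace is stable under $X$ and under the projections onto the strings. So it is spanned by the first $a_C$ vectors of each string $C$, for some integers $a_C$.

Let $C,C'$ be strings of lengths $j\ge j'$. The $F[X]$-linear maps between them are generated by the inclusion $C'\to C$ and the quotient map $C\to C'$. So a subspace of this form is hyperinvariant exactly when $0\le a_C-a_{C'}\le j-j'$ for all such pairs. Since every length occurs, this means that $a_C=|I\cap[j]|$ for some $I$.

(ii) Let $(h_j)$ be the image of $h$ in $\prod GL_{d_j}(\mathbb A)$. The determinant of $h$ on $W_I$ is $\prod_j(\det h_j)^{|I\cap[j]|}$. Take $\rho(h)_i=\sum_{j\ge i}\log|\det h_j|$. ∎

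A *chain* is a sequence $\emptyset\subsetneq I_1\subsetneq\dots\subsetneq I_s\subsetneq[r]$ with $s\ge0$. A permutation $\pi$ of $[r]$ gives the maximal chain $\pi[k]=\{\pi(1),\dots,\pi(k)\}$. The elements of $\mathcal P(M)$ are the stabilizers $P_\pi$ of the flags $E_{\pi[k]}=\bigoplus_{i\in\pi[k]}E_i$.

**Lemma 5.** *(i) The parabolic $F$-subgroups inducing $X$ are exactly the stabilizers of the flags $W_{I_1}\subset\dots\subset W_{I_s}$ given by chains.*

*(ii) For $P=P_\pi$, the possible matrices $w_P$ are exactly the permutation matrices carrying $W_{\pi[k]}$ to $E_{\pi[k]}$ for all $k$.*

*Proof.* Suppose that $X\in\mathfrak n_Q$ and that the block sizes of $Q$ are the $n_i$ in some order. The $Q$-orbit of $X$ has dimension at least $\dim Q-\sum n_i^2=\dim\mathfrak n_Q$. So it is dense in $\mathfrak n_Q$. Hence $Q$ induces $X$, and so does every parabolic subgroup containing $Q$. This applies to the stabilizer $Q_\pi$ of the flag $(W_{\pi[k]})_k$, and proves one inclusion in (i).

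Conversely, let $Q$ induce $X$. By Lemma 1, every matrix commuting with $X$ lies in $\mathfrak n_Q^\perp=\mathfrak q$. So the flag of $Q$ consists of subspaces $W_I$.

Suppose it contains $W_I\subset W_J$ with some $j\in I\setminus J$. Put $a=|I\cap[j]|$ and $b=|J\cap[j]|$, so that $1\le a\le b<j$. Take strings $e_1,\dots,e_j$ and $e'_1,\dots,e'_{j-1}$ of lengths $j$ and $j-1$. Then
$$e'_a\notin W_I,\quad e_a\in W_I,\qquad e_{b+1}\notin W_J,\quad e'_b\in W_J.$$
Let $U$ send $e'_a\mapsto e_a$ and $e_{b+1}\mapsto e'_b$, and kill the other basis vectors. Then $U\in\mathfrak n_Q$. The matrix $X+U$ has nonnegative integer entries, and its graph contains the path
$$e_j\to\dots\to e_{b+1}\to e'_b\to\dots\to e'_a\to e_a\to\dots\to e_1$$
with $j$ arrows. So $(X+U)^j$ is nonzero on the span of the two strings, where $X^j$ is zero. On the other strings $X+U=X$. Hence $\mathrm{rk}(X+U)^j>\mathrm{rk}\,X^j$, contradicting $X+U\in\bar{\mathfrak o}$. This proves (i).

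For (ii), a permutation matrix carrying one flag to the other exists, and it qualifies because $X\in\mathfrak n_{Q_\pi}$. Conversely, for any $w_P$, the group $w_P^{-1}Pw_P$ induces $X$ by the first paragraph. By (i) it is some $Q_{\pi'}$. Comparing block sizes gives $\pi'=\pi$. ∎

**The weights in coordinates.** Using the determinants of the blocks, identify $\mathfrak a_M^G$ with $\mathfrak a=\{z\in\mathbb R^r:\sum z_i=0\}$. Compatibility of measures means that $\rho$ carries the quotient measure on $(G_X(\mathbb A)\cap G(\mathbb A)^1)/G_X(\mathbb A)^1$ to the measure on $\mathfrak a$ used to define $v_M^G$. Rescaling that measure leaves $\mathrm{vol}_X\cdot v_M^G$ unchanged. So we give $\mathfrak a\cap\mathbb Z^r$ covolume $1$.

Let $\mathcal U$ be the space of real functions $u$ on the subsets of $[r]$ with $u(\emptyset)=u([r])=0$, with the maximum norm. It contains $\mathfrak a$ via $I\mapsto z(I)$. For $g\in G(\mathbb A)^1$ define $u_{g,T}\in\mathcal U$ by
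$$u_{g,T}(I)=t_{n_I}-\deg_gW_I.$$
By Lemma 4(ii),
$$u_{hg,T}=u_{g,T}-\rho(h)\qquad(h\in G_X(\mathbb A)\cap G(\mathbb A)^1).\tag{3}$$

For $u\in\mathcal U$, let $z_\pi(u)\in\mathfrak a$ be the point that agrees with $u$ on all the sets $\pi[k]$. By (1) and Lemma 5(ii),
$$T_P-H_P(w_Pg)=z_\pi(u_{g,T})\qquad(P=P_\pi).\tag{4}$$
Exchanging $\pi(k)$ and $\pi(k+1)$ changes only those two coordinates of $z_\pi(u)$, so this family is orthogonal. Thus every $v_L^Q(g,T)$ is a polynomial in $u_{g,T}$ that is invariant under translation by $\mathfrak a$. By (3) it is a function on $\mathcal X$.

By definition $v_M^G(g,T)=v(u_{g,T})$, where
$$v(u)=\lim_{\lambda\to0}\ \sum_\pi\frac{e^{\lambda\cdot z_\pi(u)}}{\prod_{k<r}(\lambda_{\pi(k)}-\lambda_{\pi(k+1)})}.\tag{5}$$

## 4. An exponential moment

For $g\in G(\mathbb A)^1$ put
$$D(g)=\min_{z\in\mathfrak a}\ \max_I\,\bigl|\deg_gW_I+z(I)\bigr|.$$
By Lemma 4(ii), $D$ is a right $K$-invariant function on $\mathcal X$. The same lemma shows that each point of $\mathcal X$ has a representative with
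$$|\deg_gW_I|\le D(g)\quad\text{for all }I.\tag{6}$$

**Proposition 6.** *There is $\eta\in(0,1)$, depending only on $n$, such that*
$$\int_{\mathcal X}|f(g^{-1}Xg)|\,e^{\eta D(g)}\,dg<\infty.$$

*Proof.* Let $P\in\mathcal P(M)$ be block upper triangular, with nilradical $\mathfrak n$. For $Y\in\mathfrak n(F_v)$, let $y_i:E_{i+1}\to E_i$ be its blocks just above the diagonal. Put
$$\Delta_v(Y)=\prod_{i<r}\|\wedge^{n_{i+1}}y_i\|_v,\qquad N_v(Y)=\frac{\max(1,\|Y\|_v)^n}{\Delta_v(Y)}.$$
Hadamard's inequality gives $\Delta_v(Y)\le\max(1,\|Y\|_v)^{n-1}$. Hence $N_v(Y)\ge\max(1,\|Y\|_v,\Delta_v(Y)^{-1})$. For $Y\in\mathfrak n(\mathbb A)$ put $N(Y)=\prod_vN_v(Y_v)\in[1,\infty]$.

*Step 1: the integral $\int_{\mathfrak n(\mathbb A)}|f(\kappa^{-1}Y\kappa)|\,N(Y)^{1/2}\,dY$ is bounded for $\kappa\in K$.*

The integrand is
$$\ll\prod_v\Bigl(\Delta_v(Y_v)^{-1/2}\prod_\xi\phi_v(\|\xi\|_v)\Bigr),$$
where $\xi$ runs over the columns of the blocks of $Y_v$. At infinite places $\phi_v(t)$ is a large negative power of $1+t$. At finite places $\phi_v$ is the characteristic function of an interval $[0,R_v]$, with $R_v=1$ for almost all $v$.

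By Gram–Schmidt (the Iwasawa decomposition), $\|\wedge^{n_{i+1}}y_i\|_v$ is the product of the norms $\|\xi'\|_v$, where $\xi'\in F_v^m$ is a column $\xi$ of $y_i$ taken modulo the preceding columns. The essential point is that
$$m\ge n_i-n_{i+1}+1\ge2.$$

Integrate the columns from last to first, each time moving the preceding ones into a coordinate subspace by an isometry. The local integral becomes a product of integrals of the forms $\int\phi_v(\|\xi\|_v)\,d\xi$ and $\int\phi_v(\|\xi\|_v)\|\xi'\|_v^{-1/2}d\xi$. These are all finite. For almost all $v$, with $q_v$ the size of the residue field, they equal $1$ and
$$\int_{\mathcal O_v^m}\|\xi'\|_v^{-1/2}\,d\xi'=\frac{1-q_v^{-m}}{1-q_v^{1/2-m}}=1+O(q_v^{-3/2}).$$
The product over $v$ converges, and Step 1 follows by monotone convergence. Since $f$ is arbitrary, $N(Y)<\infty$ for almost every $Y\in\mathfrak n(\mathbb A)$.

*Step 2: if $N_v(Y)<\infty$, then $Y=pXp^{-1}$ for some $p\in P(F_v)$ with $\|p^{\pm1}\|_v\le c_vN_v(Y)^C$. Here $C\ge1$ depends only on $n$, and $c_v=1$ for finite $v$.*

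Conjugation by $M(F_v)\cap K_v$ preserves all these norms. Applying Gram–Schmidt to $y_{r-1},\dots,y_1$ in turn, we may therefore assume that every $y_i$ is upper triangular. Then $\Delta_v(Y)=|\Pi|_v$, where $\Pi$ is the product of all the diagonal entries of the $y_i$.

On a string $e_{1,c},\dots,e_{j,c}$ of length $j$, define
$$p\,e_{i,c}=Y^{j-i}e_{j,c}.$$
Since $Y^je_{j,c}=0$, we have $pX=Yp$. The matrix $p$ is upper triangular. Its diagonal entry at $e_{i,c}$ is $(y_i)_{cc}\cdots(y_{j-1})_{cc}$, a subproduct of $\Pi$. So $p$ is invertible, and the entries of $p$ and $\Pi^np^{-1}$ are fixed integer polynomials in the entries of $Y$. This proves Step 2.

*Step 3: conclusion.* Let $Y\in\mathfrak n(\mathbb A)$ have $N(Y)<\infty$. At finite places $N_v(Y_v)$ is a nonnegative integer power of $q_v$, so it equals $1$ for almost all $v$. Step 2 then gives $p\in P(\mathbb A)$ with $Y=pXp^{-1}$ and
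$$|\deg_{p^{-1}}W_I|\le n\sum_v\log\max(\|p_v\|_v,\|p_v^{-1}\|_v)\le nC\log N(Y)+O(1)$$
for all $I$, including $I=[r]$. Scaling $p$ into $G(\mathbb A)^1$ at most doubles this bound.

Identify $\mathcal X$ with the adelic orbit of $X$ by $g\mapsto g^{-1}Xg$. We have shown that almost every $Y\in\mathfrak n(\mathbb A)$ lies in $\mathcal X$, and that $D(Y)\le2nC\log N(Y)+O(1)$.

For a Borel function $\psi\ge0$ on $\mathcal X$, put $\Psi(g)=\int_{\mathfrak n(\mathbb A)}\psi(g^{-1}Yg)\,dY$. Then $\Psi(pg)=|\det\mathrm{Ad}(p)|_{\mathfrak n}|\,\Psi(g)$ for $p\in P(\mathbb A)$. Hence $\int_K\Psi(\kappa g)\,d\kappa$ is independent of $g$.

So $\psi\mapsto\int_K\Psi$ is a $G(\mathbb A)$-invariant measure on $\mathcal X$. It is finite on compact sets, and it is nonzero because almost every $Y$ lies in $\mathcal X$. By uniqueness of invariant measures there is $c\in(0,\infty)$ with
$$\int_{\mathcal X}\psi(g^{-1}Xg)\,dg=c\int_K\int_{\mathfrak n(\mathbb A)}\psi(\kappa^{-1}Y\kappa)\,dY\,d\kappa.\tag{7}$$
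Take $\psi=|f|\,e^{\eta D}$ with $\eta=1/(4nC)$, and apply Step 1. ∎

## 5. Proof of the theorem

For $u\in\mathcal U$ put
$$\chi(u)=\prod_I\mathbf 1[u(I)\ge0],\qquad\Gamma(u)=\sum_{\text{chains }I_1\subsetneq\dots\subsetneq I_s}(-1)^s\prod_{l=1}^s\mathbf 1[u(I_l)<0].$$
Call $u$ *submodular* if $u(I)+u(J)\ge u(I\cap J)+u(I\cup J)$ for all $I,J$. This property is invariant under translation by $\mathfrak a$.

The next lemma is the classical convexity lemma of Arthur and Langlands [A1, §3], in type A. We include a proof for completeness. The involution in it is the counting form of Quillen's conical contraction [Q].

**Lemma 7.** *(i) If $u$ is submodular, then $\Gamma(u)=\chi(u)$.*

*(ii) For $z\in\mathfrak a$, both $\Gamma(u-z)$ and $\chi(u-z)$ vanish unless $z_i\le2\|u\|$ for all $i$. This region has volume $\ll\|u\|^{r-1}$.*

*(iii) $\int_{\mathfrak a}\Gamma(u-z)\,dz=v(u)$.*

*Proof.* Suppose that some $J$ satisfies $u(J)<0$ and $u(I\cup J)\le u(I)$ for all $I$. Given a chain on which $u<0$, let $I$ be its largest member not containing $J$, or $\emptyset$ if there is none. Inserting or deleting $I\cup J$ is a sign-reversing involution on these chains. So $\Gamma(u)=0=\chi(u)$.

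(i) If $u\ge0$, both sides are $1$. Otherwise let $J$ minimize $u$. Then $u(I\cup J)\le u(I)+u(J)-u(I\cap J)\le u(I)$, and the involution applies.

(ii) If $z_i>2\|u\|$, the involution applies to $u-z$ with $J=\{i\}$.

(iii) Fix $\lambda\in\mathbb R^r$ with distinct coordinates. A chain determines a permutation $\pi$: list $I_1$, then $I_2\setminus I_1$, and so on, each in order of decreasing $\lambda_i$. Put $\ell_k=\lambda_{\pi(k)}-\lambda_{\pi(k+1)}$. The chains that give $\pi$ consist of all the $\pi[k]$ with $\ell_k<0$, together with any selection of those with $\ell_k>0$. Their total contribution to $\Gamma(u-z)$ is
$$\prod_{\ell_k>0}\mathbf 1\bigl[z(\pi[k])\le u(\pi[k])\bigr]\ \prod_{\ell_k<0}\Bigl(-\mathbf 1\bigl[z(\pi[k])>u(\pi[k])\bigr]\Bigr).$$
The $z(\pi[k])$ with $k<r$ are unimodular coordinates on $\mathfrak a$, and $\lambda\cdot z=\sum_k\ell_k\,z(\pi[k])$. So the integral of this contribution against $e^{\lambda\cdot z}$ is $e^{\lambda\cdot z_\pi(u)}/\prod_k\ell_k$. Sum over $\pi$ and let $\lambda\to0$, using (ii). ∎

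*Proof of (a).* Use a representative $g$ satisfying (6). Since $v_L^Q(g,T)$ is a fixed polynomial in $u_{g,T}$, it is a polynomial in $T$ of bounded degree whose coefficients are $\ll(1+D(g))^{O(1)}$. Now apply Proposition 6.

*Proof of (b).* In the definition of $\Theta^T$, the groups $\gamma^{-1}P\gamma$ run once over all parabolic $F$-subgroups. By (1), the factor $\hat\tau_P$ equals $1$ exactly when $\deg_xW>t_{\dim W}$ for every proper nonzero $W$ in the flag of $\gamma^{-1}P\gamma$.

Collect the terms belonging to each element of $\mathfrak o(F)$, which is the $G(F)$-orbit of $X$. By Lemma 5(i) there are boundedly many for each element, and
$$\Theta^T(x)=\sum_{\gamma\in G_X(F)\backslash G(F)}\Gamma(u_{\gamma x,T})\,f(x^{-1}\gamma^{-1}X\gamma x).\tag{8}$$

For a Borel function $\Phi\ge0$ on $\mathcal U$, integration over the centralizer and (3) give
$$\int_{G_X(F)\backslash G(\mathbb A)^1}\Phi(u_{g,T})\,|f(g^{-1}Xg)|\,dg=\mathrm{vol}_X\int_{\mathcal X}|f(g^{-1}Xg)|\int_{\mathfrak a}\Phi(u_{g,T}-z)\,dz\,dg.\tag{9}$$
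For $\Phi=|\Gamma|$, the inner integral is $\ll(\|T\|+D(g))^{r-1}$ by (6) and Lemma 7(ii). So (9) is finite by Proposition 6, and $\Theta^T$ is integrable.

We may therefore repeat the calculation with $\Gamma$ and $f$ in place of their absolute values. By Lemma 7(iii) the inner integral is then $v_M^G(g,T)$. This proves (b).

*Proof of (c).* By (8), the integral in (c) is at most
$$\int_{G_X(F)\backslash G(\mathbb A)^1}\Bigl(\bigl|\chi(u_{g,T})-F^T(g)\bigr|+\bigl|\Gamma(u_{g,T})-\chi(u_{g,T})\bigr|\Bigr)\,|f(g^{-1}Xg)|\,dg.$$
By Lemma 4(i), $\chi(u_{g,T})=\chi^T(X,g)$. So the first term is $\ll(1+\|T\|)^{n-1}e^{-d(T)}$ by Proposition 3.

For the second term, take $I,J\subset[r]$ with neither containing the other. Put $m=n_{I\cap J}$, $a=n_{I\setminus J}\ge1$ and $b=n_{J\setminus I}\ge1$. Then
$$t_{n_I}+t_{n_J}-t_{n_{I\cap J}}-t_{n_{I\cup J}}=\sum_{i=1}^a(T_{m+i}-T_{m+b+i})\ge d(T).$$
By (6), $u_{g,T}$ is therefore submodular whenever $4D(g)\le d(T)$.

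Apply (9) with $\Phi=|\Gamma-\chi|$. By Lemma 7(i) and (ii), and then Proposition 6, the second term is
$$\ll\int_{\{g\in\mathcal X\,:\,4D(g)>d(T)\}}(\|T\|+D(g))^{r-1}\,|f(g^{-1}Xg)|\,dg\ll(1+\|T\|)^{r-1}e^{-\eta d(T)/8}.$$
This proves (c) with $\varepsilon=\eta/8$. ∎
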